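\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{{\mathbb R^N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\cL}{{\mathcal L}_{s,p}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf The optimal class of growing data for the fractional $p$-Laplacian equation with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which initial data produce a solution of $\partial_tu+(-\Delta)^s_pu=0$ in $\ren$, for $0<s<1$ and $1<p<2$. V\'azquez obtained a weighted $L^1$ estimate and a sufficient condition for existence when $sp<1$. We prove a weighted estimate for differences of solutions with no restriction on $sp$, together with existence and uniqueness for data of any sign. When $p>2N/(N+s)$ we show that the weighted condition is also necessary for nonnegative data: if it fails, there is instantaneous blow-up everywhere. In this range we give an explicit integral test, and prove that it characterizes the solvable data if and only if $sp(p-1)>N(2-p)$. We also prove conservation of mass at $p=2N/(N+s)$ for every $s$.
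\end{abstract}

\section{Introduction}

In a nonlocal diffusion process the distant values of the initial datum act at once on every bounded region. The Cauchy problem can therefore be solved only if the datum is not too large at infinity. For the fractional heat equation $u_t+(-\Delta)^su=0$ the exact limitation on nonnegative data is known to be
\begin{equation}\label{widder}
\int_\ren u_0(x)(1+|x|)^{-N-2s}\,dx<\infty,
\end{equation}
cf.\ \cite{BPSV,BSV}. We look for the counterpart of \eqref{widder} for the fractional $p$-Laplacian evolution equation (FPLE)
\begin{equation}\label{eq}
\partial_tu+\cL u=0,\qquad \cL u(x)=P.V.\int_\ren\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
\end{equation}
where $\Phi(z)=|z|^{p-2}z$, $N\ge1$, $0<s<1$ and $1<p<2$. The theory for integrable data is due to V\'azquez \cite{V1}. It involves two critical exponents $p_c<p_1$ in $(1,2)$, given by
$$
p_c=\frac{2N}{N+s},\qquad sp_1(p_1-1)=N(2-p_1).
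$$

Growing data were treated in \cite{V2} under the assumption $sp<1$. For suitable weights $\var$, Theorem 2.1 of that paper states that the weighted mass $X(t)=\int u(t)\var$ of a nonnegative solution satisfies
\begin{equation}\label{vaz}
|X^{2-p}(t_1)-X^{2-p}(t_2)|\le K|t_1-t_2|.
\end{equation}
This yields a minimal solution whenever $0\le u_0\in L^1(\var\,dx)$. The paper asks whether there are a weighted inequality and an existence theory for $sp\ge1$, and what the optimal existence condition is, even for $sp<1$. It also leaves open uniqueness for signed data, and conservation of mass at $p=p_c$ when $sp_c\ge1$.

The closest later results that we know are the local $L^1$--$L^1$ inequalities of Cassanello, Ciani and Iannizzotto \cite{CCI} and of Shang and Zhang \cite{SZ}. They hold for all $sp$ and concern a single locally nonnegative solution. The forward bound contains the nonlocal tail of the unknown solution, so it does not by itself say which data are allowed.

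\head{Outline of results.} Section \ref{sec.est} contains a weighted $L^1$ estimate that is valid for all $s$ and $p$ and for differences of solutions, ordered or not (Theorem \ref{thm.est}). Unlike \eqref{vaz}, it has a multiplicative constant. Some change is unavoidable, since we show in the Appendix that \eqref{vaz} is false for $sp>1$.

\medskip\noindent$\bullet$ In Section \ref{sec.ex} we obtain global existence for signed data in $L^1(\var\,dx)$, where $\var$ is any of our admissible weights. We also prove comparison and uniqueness, the only growth assumption being that the tail of the solutions is integrable in time. Section \ref{sec.dich} shows that a nonnegative datum either is {\sl solvable}, i.e., has a global solution, or leads to instantaneous blow-up everywhere.

\medskip\noindent$\bullet$ The main result is Theorem \ref{thm.main}. {\sl For $p_c<p<2$, a datum $0\le u_0\in L^1_{loc}(\ren)$ is solvable if and only if $\int u_0\var<\infty$ for some admissible weight. For $p_1<p<2$ this happens if and only if}
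\begin{equation}\label{test}
\int_\ren\frac{\rho_0(x)^{-sp(p-1)/(2-p)}}{(1+|x|)^{N+sp}}\,dx<\infty,
\end{equation}
{\sl where}
\begin{equation}\label{rho0}
\rho_0(x)=\sup\Big\{0<r\le1:\ \int_{B_r(x)}u_0\le r^{N-\frac{sp}{2-p}}\Big\}.
\end{equation}
{\sl For $p_c<p\le p_1$, condition \eqref{test} is necessary but not sufficient.}

For $p\le p_c$ we have a necessary condition and a sufficient one. They coincide for data with controlled local oscillation and for radially nondecreasing data (Corollary \ref{cor.reg}), but we do not characterize general data in that range.

\medskip\noindent$\bullet$ Section \ref{sec.mass} proves conservation of mass at $p=p_c$ for every $s\in(0,1)$.

\head{Notations.} We put
$$
m=p-1,\quad\alpha=2-p,\quad\sigma=sp,\quad a=\sigma/\alpha,\quad\omega(x)=(1+|x|)^{-N-\sigma}.
$$
Thus $m+\alpha=1$, $\sigma+am=a$ and $\sigma<p$. Moreover, $p>p_c$ means $a>N$, and $p>p_1$ means $am>N$. We use the elementary bound $\omega*\omega\le C\omega$. We write $d\mu=|x-y|^{-N-\sigma}dxdy$ and $\delta f=f(x)-f(y)$, and $(f)_B$ is the average of $f$ over $B$. Constants $C,c>0$ may change from line to line, and $\asymp$ denotes two-sided comparability. Results of \cite{V2} are numbered as in its arXiv version.

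\section{The weighted $L^1$ estimate}\label{sec.est}

\subsection{Presentation}

By a semigroup solution we mean the strong solution $u(t)=S_tf$ of \eqref{eq} with $f\in L^1\cap L^\infty(\ren)$. We use three known facts. For the first two see \cite[Section 2]{V1}; the second goes back to B\'enilan and Crandall \cite{BC}. The third is \cite[Theorem 7.2]{V2}, where it is credited to Bonforte--Salort and Ding--Zhang--Zhou.
\begin{itemize}
\item[(S1)] $u\in C([0,\infty);L^1\cap L^2)$. The maps $S_t$ preserve order and are contractions in $L^1$ and $L^\infty$. The energy $\iint|\delta u|^pd\mu$ is nonincreasing and integrable in time. For every $t>0$ we have $\cL u(t)=-\partial_t^+u(t)\in L^2$.
\item[(S2)] If $f\ge0$, then $\alpha t\,\partial_tu\le u$, that is, $t^{-1/\alpha}u$ is nonincreasing in $t$.
\item[(S3)] If $p>p_c$, then $\|S_1f\|_\infty\le C\|f\|_1^{a/(a-N)}$.
\end{itemize}

\head{Solutions with large data.} Let $\cX_T$ be the set of $u\in C([0,T];L^1_{loc}(\ren))$ with $\int_0^T\!\int|u|^m\omega<\infty$. Convergence $u_n\to u$ in $\cX_T$ means convergence in $C([0,T];L^1_{loc})$ together with $\int_0^T\!\int|u_n-u|^m\omega\to0$. A function $u\in\cX_T$ is a {\sl weak solution} if
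\begin{equation}\label{weak}
\int_0^T\!\!\int u\,\psi_t\,dxdt=\frac12\int_0^T\!\!\iint\Phi(\delta u)\,\delta\psi\,d\mu\,dt
\end{equation}
for all $\psi\in C_c^\infty(\ren\times(0,T))$, with absolutely convergent integrals. It is an {\sl energy solution} if in addition $u\in L^p_{loc}(0,T;W^{s,p}_{loc}(\ren))$. Semigroup solutions are energy solutions.

Since our data are only locally integrable, we call {\sl solution} any limit in $\cX_T$ of energy solutions. It is {\sl global} if it is a solution for every $T$. Every solution is a weak solution, by Proposition \ref{prop.weak}.

\head{The basic identity.} Let $u,v$ be energy solutions, $W=u-v$ and $A=\Phi(\delta u)-\Phi(\delta v)$. The function $\Phi$ is increasing and $|\Phi(b)-\Phi(b')|\le2|b-b'|^m$. Hence
\begin{equation}\label{A}
0\le A\le2(\delta W)^m\quad\mbox{where }\delta W\ge0.
\end{equation}
Let $g$ be bounded and Lipschitz, let $G'=g$, and let $\eta$ be Lipschitz with compact support. Then, in $L^1_{loc}(0,T)$,
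\begin{equation}\label{chain}
\frac d{dt}\int G(W)\eta\,dx=-\iint_{\{\delta W>0\}}A\,\big[g(W(x))\eta(x)-g(W(y))\eta(y)\big]\,d\mu.
\end{equation}
To see this, take Steklov averages $W_h,A_h$ in time and test with $g(W_h)\eta$. Let $B$ be an open ball containing the support of $\eta$. On $B\times B$, locally in time, $A_h$ converges in $L^{p'}(d\mu dt)$ and $\delta(g(W_h)\eta)$ converges weakly in $L^p(d\mu dt)$. On ${\rm supp}\,\eta\times B^c$, $A_h$ converges in $L^1(d\mu dt)$, while the test functions are bounded and converge in measure. Symmetry in $x,y$ then gives \eqref{chain}.

\head{The class of weights.} A {\sl radius function} is a $1$-Lipschitz function $\rho:\ren\to(0,\infty)$. We associate with it the symmetric operator
$$
\cN f(x)=\int\frac{f(y)\,dy}{D(x,y)^{N+\sigma}},\qquad D(x,y)=\rho(x)+\rho(y)+|x-y|\asymp\rho(x)+|x-y|.
$$
A measurable $\psi>0$ is {\sl slowly varying}, with constant $\Lambda$, if $\Lambda^{-1}\le\psi(y)/\psi(x)\le\Lambda$ whenever $|x-y|\le\rho(x)/2$. The functions $\rho$ and $D(\cdot,y)$ have this property with $\Lambda=3$. Therefore every finite nontrivial potential $\cN f$, $f\ge0$, has it with $\Lambda=3^{N+\sigma}$.

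A weight $\var\in L^1(\ren)$ is {\sl admissible} if, for some radius function, it is slowly varying and
\begin{equation}\label{adm}
\cE(\var):=\int\frac{(\cN\var)^{1/(2-p)}}{\var^{(p-1)/(2-p)}}\,dx<\infty.
\end{equation}
This is modelled on the class $\mathcal C(s,p)$ of \cite{V2}. There the role of $\cN\var$ is played by $\int|\delta\var|\,|x-y|^{-N-\sigma}dy$, which diverges for $sp\ge1$ wherever $\nabla\var\ne0$.

Restricting the integral that defines $\cN\var$ to $B_{\rho(x)/2}(x)$, or to $B_1(0)$, gives $\cN\var\ge c\var\rho^{-\sigma}$ and $\cN\var\ge c_\var\omega$. Consequently
\begin{equation}\label{adm2}
\int\var\rho^{-a}\le C\cE(\var),\qquad\int\omega^{1/\alpha}\var^{-m/\alpha}<\infty.
\end{equation}
We also need an averaging formula. If $\psi$ is slowly varying, $f\ge0$ and $0<\kappa\le1/2$, then
\begin{equation}\label{avg}
\int\psi(x_0)\,(f)_{B_{\kappa\rho(x_0)}(x_0)}\,dx_0\asymp\int f\psi\,dx,
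\end{equation}
with constants depending on $N$ and $\Lambda$. This follows from Fubini's theorem. Indeed, the set $\{x_0:|x_0-x|<\kappa\rho(x_0)\}$ lies between the balls with centre $x$ and radii $\frac23\kappa\rho(x)$ and $2\kappa\rho(x)$, and on it $\rho(x_0)\asymp\rho(x)$ and $\psi(x_0)\asymp\psi(x)$.

\head{Admissible decay rates.} For $\rho=1+|x|$ we have $\cN\var\le\|\var\|_1\omega$. Hence the model weights of \cite{V2},
$$
(1+|x|)^{-N-\lambda}\ \ \big(0<\lambda<\tfrac\sigma m\big),\qquad(1+|x|)^{-N-\sigma/m}\log(2+|x|)^\lambda\ \ \big(\lambda>\tfrac\alpha m\big),
$$
are admissible for all $s$ and $p$.

\subsection{Local estimates}

We fix the exponents
$$
\theta=(1+\alpha)m=1-\alpha^2,\qquad q=\max\{2,\,1/\alpha,\,2N/a\},\qquad\beta=q(N+\sigma+a).
$$
Given a ball $B_r=B_r(x_0)$, let $\zeta(x)=\min\{1,(2-|x-x_0|/r)_+\}$. Throughout this subsection $u,v$ are energy solutions, $0\le t_1<t_2\le T$, $\tau=t_2-t_1$, and
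$$
w=(u-v)_+,\qquad\cT_r(t)=\int\frac{w(x,t)^m\,dx}{(r+|x-x_0|)^{N+\sigma}}.
$$
Constants depend only on $N,s,p$. Define
$$
g(z)=\big(1-(1+z_+)^{-\alpha}\big)^{q-1},\qquad G(z)=\int_0^zg,\qquad\ell(z)=z(1+z)^\alpha.
$$
For $z>0$ we have $g\asymp\min\{z,1\}^{q-1}$ and $G\asymp\min\{z^q,z\}$. Since $1-(1+z)^{-\alpha}\le z/(1+z)$ and $\theta\le1-\alpha/q$, we obtain
\begin{equation}\label{g}
g'/g\ge\alpha/\ell,\qquad g\le CG^{1-1/q},\qquad g\,\ell^m\le CG^{1-\alpha/q}.
\end{equation}

\begin{lemma}\label{lem.for} For $k>0$ let $Z(t)=k\big(r^{-N}\int G(w(t)/k)\zeta^\beta dx\big)^{1/q}$. Then for $t_1\le t\le t_2$,
\begin{align}
Z(t)&\le C\Big(Z(t_1)+\tau^{1/\alpha}r^{-a}+\int_{t_1}^{t_2}\cT_r\Big),\label{Z}\\
(w(t))_{B_r}&\le C\Big((w(t_1))_{B_{2r}}+\tau^{1/\alpha}r^{-a}+\int_{t_1}^{t_2}\cT_r\Big).\label{for}
\end{align}
\end{lemma}

\begin{proof}
(i) Put $z=w/k$ and $\eta=\zeta^\beta$. By \eqref{A} and \eqref{chain},
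$$
\frac d{dt}\int kG(z)\eta\le\iint_EAJ\,d\mu,\qquad J=g(z(y))\eta(y)-g(z(x))\eta(x),
$$
where $E=\{\delta W>0,\ J>0\}$. On $E$ we have $z(x)>z(y)>0$ and $\zeta(y)>\zeta(x)$.

(ii) Consider the pairs in $E$ with $|x-y|\le r\zeta(y)/2$. Then $\zeta(x)\ge\zeta(y)/2$, so $\xi:=|x-y|/(r\zeta(x))\le1$. Also $\eta(y)\le(1+\xi)^\beta\eta(x)$. This gives $J\le C\xi\,g(z(x))\eta(x)$. Moreover, $J>0$ and \eqref{g} imply
$$
\alpha\,\frac{z(x)-z(y)}{\ell(z(x))}\le\log\frac{g(z(x))}{g(z(y))}\le\log\frac{\eta(y)}{\eta(x)}\le\beta\xi.
$$
By \eqref{A}, it follows that $AJ\le Ck^m(g\ell^m)(z(x))\,\eta(x)\,\xi^p$. The power $\xi^p$ is integrable against the kernel because $p>\sigma$, and this is why $sp<1$ is not needed. After integration in $y$, these pairs contribute at most
$$
Cr^{-\sigma}k^m\int(g\ell^m)(z)\,\zeta^{\beta-\sigma}dx.
$$

(iii) For the other pairs in $E$ we have $y\in B_{2r}$ and
$$
r+|x-x_0|\le3r+|x-y|\le7|x-y|/\zeta(y).
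$$
Since $A\le2w(x)^m$ and $J\le g(z(y))\eta(y)$, they contribute at most $C\cT_r\int g(z)\zeta^{\beta-N-\sigma}dy$.

(iv) Let $Y=r^{-N}\int G(z)\eta$. We have $\beta\alpha/q\ge\sigma$ and $\beta/q\ge N+\sigma$. Hence \eqref{g} and H\"older's inequality on $B_{2r}$ give
$$
kY'\le Cr^{-\sigma}k^mY^{1-\alpha/q}+C\cT_rY^{1-1/q}.
$$
This says that $Z'\le Cr^{-\sigma}Z^m+C\cT_r$; to integrate it where $Y$ may vanish, use $Y+\ve$ and let $\ve\to0$. With $S=\sup_{[t_1,t_2]}Z<\infty$ we get
$$
S\le Z(t_1)+C\tau r^{-\sigma}S^m+C\int_{t_1}^{t_2}\cT_r,
$$
and Young's inequality proves \eqref{Z}.

(v) Let $k$ be the sum in parentheses in \eqref{for}. As $G(z)\le z$, we have $Z(t_1)\le Ck$, and so $Z(t)\le Ck$ by \eqref{Z}. Since $z\le1+CG(z)$, this proves \eqref{for}.
\end{proof}

The estimates backwards in time have no tail term.

\begin{lemma}\label{lem.back} Assume $u\ge v$. For $k>0$ let $G_k(w)=\int_0^w\big(1+(1+z/k)^{-\alpha}\big)dz$. Then
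\begin{equation}\label{diff}
\frac d{dt}\int G_k(w)\zeta^\beta\ge-Cr^{-\sigma}k^m\int(1+w/k)^\theta\zeta^{\beta-\sigma}.
\end{equation}
Moreover,
\begin{align}
(w(t_1))_{B_r}&\le C\big((w(t_2))_{B_{2r}}+\tau^{1/\alpha}r^{-a}\big),\label{back}\\
\int w(t_1)^m\omega&\le Ce^{C\tau}\Big(1+\int w(t_2)^m\omega\Big).\label{backm}
\end{align}
\end{lemma}

\begin{proof}
(i) Let $\gamma=\Gamma'$ be positive, bounded and Lipschitz on $[0,\infty)$. Assume $-\gamma'/\gamma\ge c/L$, where $L$ is nondecreasing and $L(z)\ge z$. We claim that
\begin{equation}\label{conc}
\frac d{dt}\int\Gamma(w)\zeta^\beta\ge-Cr^{-\sigma}\int(\gamma L^m)(w)\,\zeta^{\beta-\sigma}.
\end{equation}
Let $\eta=\zeta^\beta$. By \eqref{chain} it suffices to bound $AJ$ where $w(x)>w(y)$ and
$$
J:=\gamma(w(x))\eta(x)-\gamma(w(y))\eta(y)>0.
$$
There $\zeta(x)>0$, and we put $\xi=|x-y|/(r\zeta(x))$. If $\xi\le1/2$, then $\eta(y)\ge(1-\xi)^\beta\eta(x)$. Thus $J\le\beta\xi\,\gamma(w(x))\eta(x)$ and
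$$
c\,\frac{w(x)-w(y)}{L(w(x))}\le\log\frac{\gamma(w(y))}{\gamma(w(x))}\le\log\frac{\eta(x)}{\eta(y)}\le2\beta\xi.
$$
If $\xi>1/2$, we use $A\le2L(w(x))^m$ and $J\le\gamma(w(x))\eta(x)$. In both cases
$$
AJ\le C(\gamma L^m)(w(x))\,\eta(x)\min\{\xi,1\}^p.
$$
Integration in $y$ gives \eqref{conc}.

(ii) The choice $\Gamma=G_k$, $L(z)=k(1+z/k)^{1+\alpha}$ gives \eqref{diff}. Now take $k=\tau^{1/\alpha}r^{-a}$, so that $r^{-\sigma}k^m=k/\tau$. Since $\beta(1-\theta)\ge\sigma$, we have
$$
(1+w/k)^\theta\zeta^{\beta-\sigma}\le\big((1+w/k)\zeta^\beta\big)^\theta\le1+(1+w/k)\zeta^\beta\quad\mbox{on }B_{2r}.
$$
Also $w\le G_k(w)\le2w$. Hence $I=\int G_k(w)\zeta^\beta$ satisfies $I'\ge-C\tau^{-1}(I+kr^N)$, and \eqref{back} follows by Gronwall's lemma.

(iii) Take $r=1$, $\Gamma(z)=(1+z)^m$ and $L(z)=1+z$. As $2m-1\le m\theta$, we have $(1+w)^{2m-1}\zeta^{\beta-\sigma}\le(\Gamma(w)\zeta^\beta)^\theta$. The same argument yields
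$$
\int_{B_1(x_0)}w(t_1)^m\le Ce^{C\tau}\Big(1+\int_{B_2(x_0)}w(t_2)^m\Big).
$$
We multiply by $\omega(x_0)$ and integrate to get \eqref{backm}.
\end{proof}

\subsection{Main estimate}

\begin{theorem}\label{thm.est} Let $0<s<1$ and $1<p<2$. Let $\var$ be admissible, let $u,v$ be semigroup solutions of any sign, and put $X(t)=\int(u(t)-v(t))_+\var\,dx$. Then for $0\le t_1\le t_2$
\begin{equation}\label{est}
X(t_2)\le C\Big(X(t_1)+\cE(\var)\,|t_2-t_1|^{1/(2-p)}\Big),
\end{equation}
where $C=C(N,s,p,\Lambda)$. If $u\ge v$, the inequality also holds for $t_2\le t_1$.
\end{theorem}

\begin{proof}
Apply \eqref{for} with $r=\rho(x_0)/4$, for which $\cT_r\le C\cN(w^m)(x_0)$. Multiply by $\var(x_0)$ and integrate in $x_0$. By \eqref{avg}, \eqref{adm2} and the symmetry of $\cN$,
$$
S:=\sup_{[t_1,t_2]}X\le CX(t_1)+C\tau^{1/\alpha}\cE(\var)+C\int_{t_1}^{t_2}\!\!\int w^m\cN\var\,dxdt.
$$
Here $S<\infty$, because $w$ is bounded and $\var\in L^1$. By the inequalities of H\"older and Young, the last term is at most
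$$
C\tau S^m\cE(\var)^\alpha\le S/2+C\tau^{1/\alpha}\cE(\var).
$$
This proves \eqref{est}. The reverse estimate follows by averaging \eqref{back} in the same way.
\end{proof}

\head{Comparative remarks.} (1) Estimates of this type originate with Herrero and Pierre \cite{HP}. The weighted form for the fractional porous medium equation is due to Bonforte and V\'azquez \cite{BV}; see \cite{RC,BPQ} for later existence and uniqueness results for that equation.

(2) For $v=0$ and $u\ge0$, inequalities \eqref{for} and \eqref{back} are essentially Theorem 1.6 and Remark 1.7 of \cite{SZ}; see also \cite{CCI}. We need them for differences, and we need the refinement \eqref{Z}. Testing with negative powers of the solution, and proving uniqueness by means of a high power of the difference, are ideas used by DiBenedetto and Herrero \cite{DH} for the standard $p$-Laplacian.

\section{General existence theory}\label{sec.ex}

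\begin{theorem}\label{thm.ex} {\rm[Existence]} Let $\var$ be admissible and let $u_0\in L^1(\var\,dx)$ have any sign. There is a global solution $u\in C([0,\infty);L^1(\var\,dx))$ with $u(0)=u_0$. If $f_n\in L^1\cap L^\infty$ and $f_n\to u_0$ in $L^1(\var\,dx)$, then $S_tf_n\to u$ in every $\cX_T$. Theorem \ref{thm.est} holds for these solutions.
\end{theorem}

\begin{theorem}\label{thm.un} {\rm[Uniqueness]} If $u,v$ are solutions on $[0,T]$ and $u(0)\le v(0)$, then $u\le v$. In particular, a solution is determined by its initial datum.
\end{theorem}

Both results rest on a stability lemma. We say that a sequence $w_n$ has {\sl uniform tails} if
$$
\sup_n\int_0^T\!\!\int_{|x|>R}|w_n|^m\omega\,dxdt
$$
is finite for $R=0$ and tends to zero as $R\to\infty$.

\begin{lemma}\label{lem.stab} Let $u_n,v_n$ be energy solutions on $[0,T]$.

{\rm(a)} If $w_n=(u_n-v_n)_+$ has uniform tails and $w_n(0)\to0$ in $L^1_{loc}$, then $w_n\to0$ in $C([0,T];L^1_{loc})$.

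{\rm(b)} If $u_n$ has uniform tails and $u_n(0)$ converges in $L^1_{loc}$, then $u_n$ converges in $\cX_T$.
\end{lemma}

\begin{proof}
(i) We use balls centred at $0$ with $r\ge1$, and let constants depend on $T$. Put
$$
M(r)=\limsup_n\sup_{[0,T]}\,(w_n(t))_{B_r},\qquad\Theta(r)=\limsup_n\int_0^T\!\!\int\frac{w_n^m\,dxdt}{(r+|x|)^{N+\sigma}}.
$$
By \eqref{for}, $M(r)\le C(r^{-a}+\Theta(r))$. Since $\Theta(r)\le\Theta(1)<\infty$, the quantity $M^*(r)=\sup_{r'\ge r}M(r')$ is finite. A dyadic decomposition, Jensen's inequality and the uniformity of the tails give
$$
\Theta(r)\le C\sum_{j\ge0}(2^jr)^{-\sigma}M(2^jr)^m\le Cr^{-\sigma}M^*(r)^m.
$$
Therefore $M^*(r)\le Cr^{-a}+Cr^{-\sigma}M^*(r)^m$. By Young's inequality $M^*(r)\le Cr^{-a}$, and hence $\Theta(r)\le Cr^{-a}$.

(ii) Now apply \eqref{Z} with $k=1$. The initial term tends to zero, so for $R\le r$
$$
\limsup_n\sup_{[0,T]}\int_{B_R}G(w_n(t))\,dx\le Cr^{N-aq}.
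$$
As $aq>N$, letting $r\to\infty$ shows that the left side is zero. For every $\ve>0$ we have $z\le\ve+C_\ve G(z)$, and (a) follows.

(iii) For (b), apply (a) to arbitrary pairs of subsequences of $u_n$. This shows that $u_n$ is a Cauchy sequence in $C([0,T];L^1_{loc})$. Together with the uniform tails, this gives convergence in $\cX_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
(i) Let $u_n=S_tf_n$. Theorem \ref{thm.est}, applied to the pairs $(u_n,0)$ and $(0,u_n)$, bounds $\int|u_n(t)|\var$ uniformly in $n$ and $t\le T$. By H\"older's inequality,
$$
\int_{|x|>R}|u_n(t)|^m\omega\le C\Big(\int_{|x|>R}\omega^{1/\alpha}\var^{-m/\alpha}\Big)^\alpha.
$$
So $u_n$ has uniform tails, by \eqref{adm2}. By Lemma \ref{lem.stab} it converges in $\cX_T$ to a solution $u$, which does not depend on the sequence $f_n$. By Fatou's lemma, $\sup_{t\le T}\int|u(t)|\var<\infty$.

(ii) Inequality \eqref{for} passes to limits in $\cX_T$. So does \eqref{back} for ordered data, because these have ordered truncations. Thus the proof of Theorem \ref{thm.est} applies to the solutions just constructed.

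(iii) Take $w=u_\pm$ and $[t_1,t_2]=[0,T]$. That proof shows that the right side of \eqref{for}, with $r=\rho(x_0)/4$, is integrable against $\var(x_0)dx_0$. Integrating only over $|x_0|>R$, we find
$$
\sup_{t\le T}\int_{|x|>2R+\rho(0)}|u(t)|\var\,dx\to0\quad\mbox{as }R\to\infty.
$$
Together with continuity in $L^1_{loc}$, this gives continuity in $L^1(\var\,dx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.un}]
Take energy solutions $u_n\to u$ and $v_n\to v$ in $\cX_T$. Then $(u_n-v_n)_+$ satisfies the hypotheses of Lemma \ref{lem.stab}(a). Hence $(u-v)_+=0$.
\end{proof}

\begin{proposition}\label{prop.weak} Every solution is a weak solution.
\end{proposition}

\begin{proof}
Let $u_n\to u$ in $\cX_T$, with $u_n$ energy solutions, and let $\psi$ be supported in $B_{r/2}\times(0,T)$. Apply \eqref{chain} with $W=u_n$, $\eta=\zeta^p$ and the bounded function $\gamma(z)=\int_0^z(1+|z'|)^{-1-\alpha}dz'$. Put $U=1+|u_n(x)|+|u_n(y)|$ and $\bar\zeta=\max\{\zeta(x),\zeta(y)\}$. By Young's inequality, the integrand in \eqref{chain} is at least
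$$
\bar\zeta^p|\delta u_n|^pU^{-1-\alpha}-C\bar\zeta^m|\delta u_n|^m|\delta\zeta|\ge\tfrac12\bar\zeta^p|\delta u_n|^pU^{-1-\alpha}-CU^\theta|\delta\zeta|^p.
$$
We use this on $B_{3r}\times B_{3r}$. The remaining pairs contribute at most $C_r\int|u_n|^m\omega$ in absolute value. Since $\theta<1$, we obtain
$$
\int_0^T\!\!\iint_{B_r\times B_r}|\delta u_n|^pU^{-1-\alpha}d\mu\,dt\le C
$$
with $C$ independent of $n$. H\"older's inequality then gives, for $\ve<r/2$,
$$
\int_0^T\!\!\iint_{|x-y|<\ve}|\delta u_n|^m|\delta\psi|\,d\mu\,dt\le C\Big(\int_0^T\!\!\iint_{B_r\times B_r,\ |x-y|<\ve}U^\theta|x-y|^pd\mu\,dt\Big)^{1/p}\le C\ve^{1-s}.
$$
By Fatou's lemma the same bound holds for $u$. On $|x-y|\ge\ve$ we pass to the limit in \eqref{weak} by means of $|\Phi(\delta u_n)-\Phi(\delta u)|\le2|\delta(u_n-u)|^m$. Finally we let $\ve\to0$.
\end{proof}

\section{Existence versus instantaneous blow-up}\label{sec.dich}

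Given $0\le u_0\in L^1_{loc}$, we follow \cite{V2} and consider the monotone limit
$$
\underline u=\lim_nu_n\in[0,\infty],\qquad u_n(t)=S_t\big(\min\{u_0,n\}\,\mathbf 1_{B_n(0)}\big).
$$

\begin{theorem}\label{thm.dich} Let $0<s<1$ and $1<p<2$. Exactly one of the following holds.

{\rm(a)} $\underline u$ is a global solution with datum $u_0$. In this case $\int u_0^m\omega<\infty$.

{\rm(b)} $\underline u(\cdot,t)=\infty$ a.e.\ for every $t>0$, and there is no solution with datum $u_0$ on any time interval.
\end{theorem}

In case (a) we call $u_0$ {\sl solvable}. The next lemma bounds the tail of $\underline u$ by its values on a part of a ball. It exploits the long-range term with a good sign in the Caccioppoli inequality, as in \cite{CCV,Co}.

\begin{lemma}\label{lem.tail} Let $t_0>0$ and $V=1+\underline u(t_0)$. For every ball $B_r=B_r(x_0)$ and every $k>0$,
\begin{equation}\label{tail}
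\frac{|\{V\le k\}\cap B_r|}{|B_r|}\int\frac{V(y)^m\,dy}{(r+|y-x_0|)^{N+\sigma}}\le C\Big(r^{-\sigma}k^m+\frac k{t_0}\Big),
\end{equation}
with the convention $0\cdot\infty=0$.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat $V=1+u_n(t_0)$. Let $f=(2k-V)_+$ and $\psi=f\zeta^p$. By (S1) and (S2), $-\cL V\le V/(\alpha t_0)$. Hence
\begin{equation}\label{cacc}
\iint_{\{V(y)>V(x)\}}(V(y)-V(x))^m(\psi(x)-\psi(y))\,d\mu\le\frac1{\alpha t_0}\int V\psi\le\frac{Ck^2r^N}{t_0}.
\end{equation}
Where the integrand is negative we have $f(x)>f(y)>0$ and $\zeta(y)>\zeta(x)$. There $V(y)-V(x)=\delta f$, and
$$
\zeta(y)^p\,\delta f+\big(\psi(y)-\psi(x)\big)=f(x)\big(\zeta(y)^p-\zeta(x)^p\big)\le Ck\,\zeta(y)^m|\delta\zeta|.
$$
Both terms on the left are positive, so each obeys this bound. The integrand in \eqref{cacc} is therefore at least $-Ck^p|\delta\zeta|^p$, and $\iint|\delta\zeta|^pd\mu=Cr^{N-\sigma}$.

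If $x\in B_r$, $V(x)\le k$ and $V(y)\ge2k$, the integrand is at least $k(V(y)/2)^m$, and $|x-y|\le r+|y-x_0|$. Dividing by $k|B_r|$, we obtain \eqref{tail} with the integral restricted to $\{V\ge2k\}$. The rest of the integral is at most $Cr^{-\sigma}k^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dich}]
Suppose that for some $t_0>0$ the function $\underline u(t_0)$ is finite on a set of positive measure. Then $\int\underline u(t_0)^m\omega<\infty$ by Lemma \ref{lem.tail}. Inequality \eqref{backm}, applied to $u_n$, bounds $\int\underline u(t)^m\omega$ for $0\le t\le t_0$, including $t=0$. For $t\ge t_0$, (S2) gives $\underline u(t)\le(t/t_0)^{1/\alpha}\underline u(t_0)$. So $u_n$ has uniform tails on every $[0,T]$, and Lemma \ref{lem.stab}(b) gives (a).

Otherwise $\underline u(t)=\infty$ a.e.\ for all $t>0$. By Theorem \ref{thm.un}, a solution with datum $u_0$ would lie above every $u_n$, so none exists.
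\end{proof}

Let $Q_j$ be the unit cube centred at $j\in\mathbb Z^N$.

\begin{corollary}\label{cor.reg} Let $u_0\ge0$ and $M_j=\int_{Q_j}u_0$. If $\sum_jM_j^{p-1}\omega(j)<\infty$, then $u_0$ is solvable. If $\sup_{Q_j}u_0\le C(1+\inf_{Q_j}u_0)$ for all $j$, or if $u_0$ is radially nondecreasing, then $u_0$ is solvable if and only if
\begin{equation}\label{tailspace}
\int_\ren u_0^{p-1}(1+|x|)^{-N-sp}\,dx<\infty.
\end{equation}
\end{corollary}

\begin{proof}
Take $\rho\equiv1$, $H(x)=\sum_j(1+M_j)^me^{-|x-j|}$ and $\var=\omega H^{-\alpha/m}$. Then $\int H\omega<\infty$, and $\var$ is slowly varying. On $Q_j$ we have $\var\le C\omega(j)(1+M_j)^{-\alpha}$, so $\int u_0\var<\infty$. Also $\cN\var\le C\omega*\omega\le C\omega$, so $\cE(\var)\le C\int H\omega$. Theorems \ref{thm.ex} and \ref{thm.dich} show that $u_0$ is solvable.

For both special classes of data, \eqref{tailspace} implies that the series converges; in the radial case use $M_j\le u_0(|j|+\sqrt N)$. The necessity of \eqref{tailspace} is part of Theorem \ref{thm.dich}.
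\end{proof}

In particular, $(1+|x|)^{sp/(p-1)}\log(2+|x|)^{-\lambda}$ is solvable if and only if $\lambda>1/(p-1)$. So the logarithmic threshold in \cite[Corollary 3.3]{V2} is sharp, and it remains the threshold for $sp\ge1$.

\begin{corollary}\label{cor.sign} Let $u_0$ have any sign, with $|u_0|$ solvable. Then there is a unique global solution with datum $u_0$. It is the limit of $S_tf_n$ for any $f_n\in L^1\cap L^\infty$ such that $|f_n|\le|u_0|$ and $f_n\to u_0$ in $L^1_{loc}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.un}, $|S_tf_n|$ lies below the solution with datum $|u_0|$. Hence Lemma \ref{lem.stab}(b) applies.
\end{proof}

This covers all the data in \cite[Theorem 3.4]{V2}, since for them $|u_0|$ has a finite minimal solution by \cite[Theorem 3.1]{V2}. Thus the max-min and min-max solutions constructed there coincide.

\section{The optimal class of data for $p>p_c$}\label{sec.main}

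In this section $a>N$, and we always use the radius function $\rho=\rho_0$ of \eqref{rho0}. It resembles the critical radius of a Schr\"odinger potential, cf.\ \cite{Sh}. The function $r\mapsto r^{a-N}\int_{B_r(x)}u_0$ is continuous, nondecreasing and vanishes at $r=0$. Therefore $\rho>0$ and
\begin{equation}\label{crit}
\int_{B_{\rho(x)}(x)}u_0\le\rho(x)^{N-a},\quad\mbox{with equality if }\rho(x)<1.
\end{equation}
If $\rho(x)<1$ and $r>\rho(x)+|x-y|$, then $\int_{B_r(y)}u_0\ge\rho(x)^{N-a}>r^{N-a}$. This shows that $\rho$ is $1$-Lipschitz. By \eqref{avg} and \eqref{crit}, every slowly varying $\var$ satisfies
\begin{equation}\label{datum}
\int u_0\var\le C\int\rho^{-a}\var.
\end{equation}
Condition \eqref{test} now reads $\int\rho^{-am}\omega<\infty$.

\begin{theorem}\label{thm.main} Let $0<s<1$, $p_c<p<2$ and $0\le u_0\in L^1_{loc}(\ren)$.

{\rm(a)} $u_0$ is solvable if and only if $\int u_0\var<\infty$ for some admissible weight $\var$.

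{\rm(b)} If $u_0$ is solvable, then \eqref{test} holds.

{\rm(c)} If $p>p_1$ and \eqref{test} holds, then $u_0$ is solvable.

{\rm(d)} For every $p\in(p_c,p_1]$ there are data that satisfy \eqref{test} and are not solvable.
\end{theorem}

\begin{proof}
Sufficiency in (a) follows from Theorems \ref{thm.ex} and \ref{thm.dich}. Assume now that $u_0$ is solvable, and put
$$
V=1+\underline u(1),\qquad h=\cN(V^m).
$$
By Lemma \ref{lem.tail}, $h$ is finite everywhere. We will show that
\begin{equation}\label{super}
h\ge c\rho^{-a},\qquad\cN(h^m)\le C_0h,
\end{equation}
with constants depending only on $N,s,p$, and then build the weight from $h$.

\smallskip
(i) {\sl First inequality in \eqref{super}.} If $\rho(x)=1$, it follows from $V\ge1$. Otherwise let $r=\rho(x)$ and $M=r^{N-a}$. By \eqref{crit}, for large $n$ the function $f=\min\{u_0,n\}\mathbf 1_{B_r(x)}$ has mass between $M/2$ and $M$, and $v=S_1f\le V$. By (S3), $v\le Cr^{-a}$. Inequality \eqref{back} on the ball $B_{\kappa r}(x)$, $\kappa\ge1$, gives
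$$
\frac M2\le C\int_{B_{2\kappa r}(x)}v+C\kappa^{N-a}M.
$$
Since $a>N$, we can fix $\kappa=\kappa(N,s,p)$ so that the last term is at most $M/4$. Using $v^m\ge cr^\sigma v$, we obtain
$$
h(x)\ge cr^{-N-\sigma}\int_{B_{2\kappa r}(x)}v^m\ge cr^{-N}M=cr^{-a}.
$$

(ii) {\sl Second inequality in \eqref{super}.} Apply \eqref{tail} with $t_0=1$, $x_0=x$, $r=\rho(x)/2$ and $k=\ve h(x)$. The integral on the left is at least $h(x)$. By step (i), $r^{-\sigma}\le Ch(x)^\alpha$, so the right side is at most $C(\ve^m+\ve)h(x)$. For a small $\ve=\ve(N,s,p)$ it follows that $V>\ve h(x)$ on at least half of the ball. Thus
$$
h(x)^m\le C\,(V^m)_{B_{\rho(x)/2}(x)}.
$$
Multiply by the slowly varying function $D(x,y)^{-N-\sigma}$ and integrate in $x$. By \eqref{avg}, we get $\cN(h^m)(y)\le C_0\cN(V^m)(y)=C_0h(y)$.

Since $\rho\le1$, we deduce
\begin{equation}\label{hfin}
\int\rho^{-am}\omega\le C\int h^m\omega\le C\cN(h^m)(0)<\infty,
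\end{equation}
which proves (b).

\smallskip
(iii) {\sl Construction of the weight.} We argue by duality, in the spirit of the sublinear Schur lemma of Quinn and Verbitsky \cite{QV}. Define
$$
\var_0=h^{-\alpha}\cN\mathbf 1_{B_1},\qquad\var_{j+1}=h^{-\alpha}\cN\var_j,\qquad\var=\sum_{j\ge0}(2C_0)^{-j}\var_j.
$$
By the symmetry of $\cN$ and \eqref{super},
$$
\int h\var_0=\int_{B_1}\cN(h^m)<\infty,\qquad\int h\var_{j+1}=\int\var_j\,\cN(h^m)\le C_0\int h\var_j.
$$
Hence $\int h\var<\infty$, and $\var\in L^1$ because $h\ge c$. The $\var_j$ are slowly varying with a common constant, so $\var$ is slowly varying too. By construction $\cN\var\le2C_0h^\alpha\var$. Together with \eqref{datum} and \eqref{super}, this gives
$$
\cE(\var)\le C\int h\var<\infty,\qquad\int u_0\var\le C\int h\var<\infty.
$$
The proof of (a) is complete.

\smallskip
(iv) {\sl Proof of} (c). Assume $am>N$ and \eqref{test}. Fix $b\in(N,am)$ and put
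$$
H(x)=\int\rho(y)^{b-am-N}D(x,y)^{-b}e^{-|x-y|}\,dy,\qquad\var=\omega H^{-\alpha/m}.
$$
We have $\omega(x)e^{-|x-y|}\le C\omega(y)$ and $\int D(x,y)^{-b}dx\le C\rho(y)^{N-b}$. Therefore
$$
\int H\omega\le C\int\rho^{-am}\omega<\infty.
$$
Both $H$ and $\var$ are slowly varying. Keeping only $y\in B_{\rho(x)/2}(x)$ in the integral for $H(z)$, we find
$$
H(z)\ge c\rho(x)^{b-am}(\rho(x)+|x-z|)^{-b}\quad\mbox{for }|z-x|\le1.
$$
With $\sigma'=b\alpha/m<\sigma$, this means
\begin{equation}\label{phiup}
\var(z)\le C\omega(x)\rho(x)^{\sigma-\sigma'}(\rho(x)+|x-z|)^{\sigma'}\quad\mbox{for }|z-x|\le1.
\end{equation}
In particular, $\var\le C\omega\rho^\sigma\le C\omega$.

By \eqref{phiup} and $\sigma'<\sigma$, the region $|z-x|\le1$ contributes at most $C\omega(x)$ to $\cN\var(x)$. Its complement contributes at most $C\omega*\omega(x)\le C\omega(x)$. Hence $\cE(\var)\le C\int H\omega<\infty$. Finally, \eqref{datum} gives
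$$
\int u_0\var\le C\int\rho^{\sigma-a}\omega=C\int\rho^{-am}\omega<\infty.
$$
By (a), $u_0$ is solvable.

\smallskip
(v) {\sl Proof of} (d). Now $d=N-am\in[0,N)$, and we use Cantor sets of dimension $d$. If $d>0$, let $\nu=2^N$ and $\lambda=2^{-N/d}<1/2$. If $d=0$, let $\nu=1$ and $\lambda=1/3$. In both cases $\nu\lambda^d=1$. Starting from the unit cube, we repeatedly replace each cube by $\nu$ of its corner subcubes of ratio $\lambda$. Let $E_J$ be the union of the $\nu^J$ cubes of generation $J$. Put
$$
u_0=\sum_{j\ge1}\lambda^{-aJ_j}\mathbf 1_{x_j+E_{J_j}},\qquad x_j=10^je_1,\qquad J_j=\big\lceil j^{-2}\omega(x_j)^{-1}\big\rceil.
$$
Since $\rho\le1$, we can examine one block $E=x_j+E_J$, $J=J_j$, at a time. At distance at least $1$ from all the blocks we have $\rho=1$.

Where ${\rm dist}(x,E)<1$, \eqref{crit} gives $\rho(x)\ge c(\lambda^J+{\rm dist}(x,E))$. For $i\le J$, the $\lambda^i$-neighbourhood of $E$ has measure at most $C\nu^i\lambda^{iN}=C\lambda^{iam}$. So the integral of $\rho^{-am}$ over the unit neighbourhood of $E$ is at most $CJ$. As $\sum_jJ_j\omega(x_j)<\infty$, condition \eqref{test} holds.

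Suppose that $u_0$ were solvable, and take $h$ as in \eqref{super}. For $0\le i\le J$ let
$$
y_i=\nu^i\min_Q\int_Qh^m>0,
$$
where $Q$ runs over the cubes of generation $i$ of the block. Each such $Q$ contains a cube of generation $J$, on which $u_0$ has mass $\lambda^{J(N-a)}\ge\lambda^{i(N-a)}$. Hence $\rho\le C\lambda^i$ on $Q$, and \eqref{super} gives
$$
h\ge c\lambda^{-i(N+\sigma)}\nu^{-i}y_i=c\lambda^{-ia}y_i\quad\mbox{on }Q.
$$
For $i<J$, the part of $Q$ outside its $\nu$ subcubes has measure $(1-\lambda^{am})\lambda^{iN}$. It follows that $y_i\ge y_{i+1}+cy_i^m$. By concavity,
$$
y_i^\alpha-y_{i+1}^\alpha\ge\alpha y_i^{-m}(y_i-y_{i+1})\ge c.
$$
Thus $y_0\ge cJ^{1/\alpha}$. Summing over the blocks,
$$
\int h^m\omega\ge c\sum_jJ_j^{1/\alpha}\omega(x_j)\ge c\sum_jj^{-2/\alpha}\omega(x_j)^{-m/\alpha}=\infty.
$$
This contradicts \eqref{hfin}.
\end{proof}

\head{Remark.} Let $sp<1$. Using a partition of unity on a Whitney-type covering adapted to $\rho$, we can replace an admissible weight by a comparable smooth one with $|\nabla\var|\le C\var/\rho$. Then $\int|\delta\var|\,|x-y|^{-N-\sigma}dy\le C\cN\var$, so $\var\in\mathcal C(s,p)$. Thus for $p>p_c$ the hypothesis of \cite[Theorem 3.1]{V2} is also necessary.

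\head{Example.} Solvability is not determined by the growth of $\int_{B_R}u_0$. Let $p>p_1$. For each $j\in\mathbb Z^N$ place a mass $M_j\ge1$ in $B_{R_j/4}(j)$, where $R_j=M_j^{-1/(a-N)}$. By \eqref{crit}, $\rho(x)\asymp R_j+|x-j|$ on $Q_j$, so $\int_{Q_j}\rho^{-am}\asymp R_j^{N-am}$. This datum is therefore solvable if and only if
$$
\sum_jM_j^{\gamma}\,\omega(j)<\infty,\qquad\gamma=\frac{sp(p-1)-N(2-p)}{sp-N(2-p)}<p-1.
$$
If the same masses are spread uniformly over the cubes $Q_j$, Corollary \ref{cor.reg} gives the same condition with $p-1$ in place of $\gamma$. So the averages of a solvable datum can grow like any power below $sp/\gamma$, which exceeds the critical power $sp/(p-1)$ of \cite{V2}.

\section{Conservation of mass in the critical case}\label{sec.mass}

The following result was proved in \cite[Theorem 9.1]{V2} when $sp_c<1$; see also the survey \cite{V3}.

\begin{theorem} Let $0<s<1$, $p=p_c$ and $u_0\in L^1(\ren)$. Then $\int S_tu_0=\int u_0$ for all $t>0$.
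\end{theorem}

\begin{proof}
By $L^1$ contraction we may assume that $u_0$ is bounded. It suffices to show that $\int w(t)\ge\int w(0)$ for every difference $w\ge0$ of ordered semigroup solutions. Indeed, the opposite inequality follows from (S1), and we can take $w=S_t(u_{0,+})$ and $w=S_t(u_{0,+})-S_tu_0$.

Apply \eqref{diff} with $x_0=0$ and $k=\ve r^{-N}$. Since $\sigma=N\alpha$, we have $r^{-\sigma}k^m=\ve^mr^{-N}$. Hence
$$
\int G_k(w(t))\zeta^\beta\ge\int G_k(w(0))\zeta^\beta-Ct\ve^m-C\ve^{m-\theta}\int_0^tr^{-N(1-\theta)}\!\int_{B_{2r}}w^\theta\,dx\,dt'.
$$
For every $R\ge0$, H\"older's inequality gives
$$
r^{-N(1-\theta)}\int_{B_{2r}}w^\theta\le r^{-N(1-\theta)}\int_{B_R}w^\theta+C\Big(\int_{|x|>R}w\Big)^\theta.
$$
So this quantity is bounded by $C\|w(0)\|_1^\theta$, and it tends to zero as $r\to\infty$ at each time. Moreover, $0\le G_k(w)\le2w$ and $G_k(w)\to w$ as $k\to0$. Letting $r\to\infty$, we get by dominated convergence
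$$
\int w(t)\ge\int w(0)-Ct\ve^m.
$$
It remains to let $\ve\to0$.
\end{proof}

\section{Appendix}

We show here that \eqref{vaz} cannot be extended unchanged.

\begin{proposition} Let $sp>1$ and $\var=(1+|x|^2)^{-(N+\lambda)/2}$ with $\lambda>0$. There is no $K$ such that \eqref{vaz} holds for all nonnegative semigroup solutions.
\end{proposition}

\begin{proof}
(i) Let $0\le u_0\in C_c^\infty$. By (S1), $\Phi(\delta u(t))$ is bounded in $L^{p'}(d\mu)$, and so it converges weakly to $\Phi(\delta u_0)$ as $t\to0$. Hence
$$
X'(0^+)=-\tfrac12I(u_0),\qquad I(u_0)=\iint\Phi(\delta u_0)\,\delta\var\,d\mu.
$$
Estimate \eqref{vaz} would then imply $|I(u_0)|\le CK\|u_0\|_\infty^m$.

(ii) Take $u_{0,n}=\chi(x)f(nx_1)$. Here $0\le\chi\in C_c^\infty(\{x_1>0\})$ is nontrivial, and $f\ge0$ is smooth and $1$-periodic. Writing the second point as $x+y/n$, we have
$$
n^{1-\sigma}I(u_{0,n})=\int\frac{dy}{|y|^{N+\sigma}}\int\Phi\big(u_{0,n}(x+\tfrac yn)-u_{0,n}(x)\big)\,n\big(\var(x+\tfrac yn)-\var(x)\big)\,dx.
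$$
The inner integral is bounded by $C|y|\min\{1,|y|\}^m$, which is integrable against the kernel because $1<\sigma<p$. By periodic averaging it tends to $P_f(y_1)\int\chi^m\,y\cdot\nabla\var\,dx$, where
$$
P_f(z)=\int_0^1\Phi\big(f(\xi+z)-f(\xi)\big)\,d\xi.
$$
The function $P_f$ is odd. We conclude that
$$
n^{1-\sigma}I(u_{0,n})\to c\int\chi^m\partial_1\var\,dx\int_0^\infty P_f(z)z^{-\sigma}dz,\qquad c>0.
$$
The first integral is negative. It suffices to find $f$ for which the second is nonzero, since then $|I(u_{0,n})|\to\infty$ while $u_{0,n}$ stays bounded.

(iii) For the sawtooth $f(\xi)=\xi-\lfloor\xi\rfloor$, the function $P_f$ is $1$-periodic and equals $z^m(1-z)-z(1-z)^m$ on $(0,1)$. It is positive on $(0,1/2)$, and $P_f(1-z)=-P_f(z)$. As $z^{-\sigma}$ is decreasing, the second integral is positive. The mollifications of $f$ have uniformly bounded variation over a period, so they satisfy $|P_f(z)|\le C\min\{1,z\}^m$ uniformly. By dominated convergence, the integral remains positive for a fine enough mollification.
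\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ For $p\le p_c$ the characterization of general solvable data remains open. Step (i) in the proof of Theorem \ref{thm.main} uses the $L^1$--$L^\infty$ smoothing effect, which fails in that range.

\medskip\noindent$\bullet$ For $p_c<p\le p_1$ the criterion in Theorem \ref{thm.main}(a) is exact, but it requires finding a weight. It would be useful to have an equivalent test of Wolff potential type.

\medskip\noindent$\bullet$ Theorem \ref{thm.un} concerns energy solutions and their limits. We make no claim about functions that satisfy only \eqref{weak}, nor about measures as initial data.

\medskip\noindent$\bullet$ Theorem \ref{thm.est} includes the case $sp=1$. We have not decided whether the Lipschitz form \eqref{vaz} holds there.

\noindent{\bf Keywords:} fractional $p$-Laplacian, fast diffusion, optimal initial data, weighted estimates, instantaneous blow-up, mass conservation.

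\medskip\noindent{\bf 2020 Mathematics Subject Classification.} 35R11, 35K55, 35K67.

\end{document}
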